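\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dir}{dir}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Uniqueness of Graph Roots Without Short Cycles:\\ A Proof of Levenshtein's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A graph $H$ is an $r$-th root of a graph $G$ if the edges of $G$ are exactly the pairs of distinct vertices at distance at most $r$ in $H$. Levenshtein conjectured that every graph has at most one $r$-th root with minimum degree at least two and girth at least $2r+3$. He proved this for $r\le 5$, and for larger $r$ he needed girth about $5r/2$. We prove the following for every $r\ge 2$.
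\begin{itemize}
\item Levenshtein's conjecture is true. If vertices of degree one are allowed, then two roots of girth at least $2r+3$ can differ only inside their pendant trees.
\item Uniqueness is local: the neighbors of a vertex $x$ in the root are determined by the neighborhoods in $G$ of the vertices within distance $r$ of $x$ in $G$.
\item A network promised to have an $r$-th root of minimum degree at least two and girth at least $g$ can compute a root in $r+1$ rounds if $g\ge 2r+3$. If $g\le 2r+2$, it needs $\Omega(n)$ rounds.
\end{itemize}
Thus both uniqueness and local computability of roots have their exact threshold at girth $2r+3$.
\end{abstract}

\section{Introduction}

The {\em $r$-th power} $H^r$ of a graph $H$ joins two distinct vertices whenever their distance in $H$ is at most $r$, and $H$ is an {\em $r$-th root} of $H^r$. To know $H^r$ is to know, as a set, the ball of radius $r$ around each vertex. The two basic questions are whether a root can be found from this information and whether it is determined by it. Without restrictions both answers are negative: recognizing squares is NP-complete, as shown by Motwani and Sudan \cite{MotSud}, and a complete graph has many square roots. On the other hand, Ross and Harary \cite{RosHar} proved that a tree is determined up to isomorphism by its square.

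It is therefore natural to forbid short cycles in the root. Farzad, Lau, Le and Tuy \cite{FLLT} showed that square roots of girth at least $7$ are unique up to isomorphism, and that square roots of girth at least $6$ can be found in polynomial time. Adamaszek and Adamaszek \cite{AA2} extended the uniqueness result to girth $6$. For $r\ge 3$ no girth condition alone gives uniqueness, since non-isomorphic trees can have the same complete graph as their $r$-th power. Call a graph {\em leafless} if all its degrees are at least two. Levenshtein proposed the following.

\begin{conjecture}[Levenshtein \cite{Lev}]\label{conj:lev}
If $H$ and $H'$ are leafless graphs of girth at least $2r+3$ and $H^r=(H')^r$, then $H=H'$.
\end{conjecture}

The conclusion is equality of edge sets, not only isomorphism. The bound cannot be lowered, because exchanging two antipodal vertices of $C_{2r+2}$ changes the cycle but not its $r$-th power. The case $r=2$ is due to Levenshtein, Konstantinova, Konstantinov and Molodtsov \cite{LKKM}. Levenshtein \cite{Lev} proved uniqueness for girth at least $2r+2\lceil (r-1)/4\rceil+1$, which gives the conjecture for $r\le 5$. At girth $2r+3$ he bounded the number of leafless roots by the maximum degree of the power. Adamaszek and Adamaszek \cite{AA1} showed that one edge of such a root determines all the others, and used this to recognize $r$-th powers of graphs of girth at least $2r+3$ in polynomial time. They describe Conjecture~\ref{conj:lev} as the main conjecture of the area. To our knowledge it has remained open for every $r\ge 6$.

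Our results are as follows. In Section~\ref{sec:unique} we prove Conjecture~\ref{conj:lev}, in a stronger local form, and derive its consequences for automorphisms and for roots with end-vertices. In Section~\ref{sec:local} we use the local form to compute the root in $r+1$ rounds in Linial's model of distributed computation \cite{Lin}. In Section~\ref{sec:lower} we show that at girth $2r+2$ the same task needs a linear number of rounds. Together these give a complete dichotomy in terms of girth for that model. We close with some open problems.

The known algorithms grow a root from one guessed edge or neighborhood, which does not exclude that different guesses lead to different roots. We compare two roots directly instead. Each ordered edge of one root receives a number, its {\em offset}, computed from distances in the other. All offsets are $\half$ when the roots coincide. We show that near any disagreement the offsets can be increased again and again, which is impossible because they are less than $r/2$.

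\medskip
{\bf Definitions and notation:}
Throughout, $r\ge 2$ is an integer. Graphs are finite, simple and undirected. We write $V_H$ and $E_H$ for the vertex and edge sets of $H$, $N_H(v)$ and $N_H[v]$ for open and closed neighborhoods, and $d_H$ for distance. For a set $X$ of vertices, $N_H[X]$ is the union of the sets $N_H[v]$ with $v\in X$. An \emph{end-vertex} is a vertex of degree one. The \emph{ball} of $v$ is $B_H(v)=\{w\in V_H: d_H(v,w)\le r\}$. If $G=H^r$, then $B_H(v)=N_G[v]$.

We give every edge length $1$. A \emph{point} of $H$ is a vertex or the midpoint of an edge. A \emph{walk} is a sequence of consecutive steps of length $\half$, each between a vertex and the midpoint of an incident edge. This extends $d_H$ to points. A walk that starts at a vertex ends at a vertex exactly when its length is an integer. A walk is \emph{reduced} if no step is immediately undone. A \emph{direction} at a point is a step leaving it. In a leafless graph every point has at least two directions, so a reduced walk can be prolonged indefinitely while remaining reduced.

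The union of two different reduced walks with the same ends contains a cycle. Hence the following hold if $H$ has girth at least $2r+3$.
\begin{itemize}
\item[(W1)] Two different reduced walks with the same ends have total length at least $2r+3$.
\item[(W2)] A reduced walk of length at most $r+1$ from $p$ to $q$ is the unique shortest walk from $p$ to $q$. We denote it by $[p,q]$ and, if $p\ne q$, its first step by $\dir_p(q)$.
\item[(W3)] If vertices $v,w$ are joined by a reduced walk of length $r+1$ or $r+2$, then $w\notin B_H(v)$.
\end{itemize}
Property (W3) is also the basic tool of \cite{AA1}.

\section{Roots with girth at least $2r+3$}\label{sec:unique}

In this section we prove Levenshtein's conjecture (Theorem~\ref{thm:main}). The proof has three steps. First we show that each neighborhood in one root lies on a sphere in the other, and use this to define offsets (subsection~\ref{sub:center}). Next we find two restrictions on the offsets of a single edge (subsection~\ref{sub:edge}). Finally we follow a path that starts at an edge of locally largest offset (subsection~\ref{sub:path}).

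Until Theorem~\ref{thm:local}, let $H$ and $H'$ be leafless graphs of girth at least $2r+3$. Write $d=d_H$, $d'=d_{H'}$ and $B_v=B_{H'}(v)$. We fix a vertex $o$ of $H'$ and assume only that
\begin{equation}\label{eq:agree}
v\in V_H\ \text{ and }\ B_H(v)=B_v\qquad\text{for every $v\in V_{H'}$ with $d'(o,v)\le r^2$.}
\end{equation}
This certainly holds if $H^r=(H')^r$. A vertex $x$ is \emph{near} if $d'(o,x)<r^2$. Thus the ball of a near vertex, and the ball of each of its neighbors in $H'$, is the same in both graphs. Points, walks and directions are always taken in $H$.

\subsection{The center of a neighborhood}\label{sub:center}

For $x\in V_{H'}$ let $I_x=\{w: d'(x,w)\le r-1\}$. Note that $I_x\subseteq B_z$ for all $z\in N_{H'}[x]$. The girth of $H'$ is used only through the next proposition.

\begin{proposition}\label{prop:balls}
Let $x$ be a vertex of $H'$.\\
(i) If $u,y\in N_{H'}(x)$ are distinct, then $B_u\cap B_y=I_x$.\\
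(ii) If $y\in N_{H'}(x)$, then $B_x\cap B_y=I_x\cup I_y$.\\
(iii) Every vertex of $B_x$ belongs to $B_y$ for some $y\in N_{H'}(x)$.
\end{proposition}

\begin{proof}
In (i) and (ii) the inclusion $\supseteq$ is clear. Suppose $w\in (B_u\cap B_y)\setminus I_x$. Shortest paths in $H'$ from $w$ to $u$ and to $y$ avoid $x$. They extend to two different paths from $w$ to $x$ of total length at most $2r+2$, contrary to the girth of $H'$. This proves (i). If $d'(w,x)=d'(w,y)=r$ for an edge $xy$ of $H'$, we get two different paths from $w$ to $y$ of total length $2r+1$. This proves (ii). For (iii), take the neighbor of $x$ on a shortest path to the given vertex, or any neighbor if that vertex is $x$.
\end{proof}

\begin{proposition}\label{prop:center}
For every near vertex $x$ there are a point $m_x$ of $H$ and a number $a_x$ with $1\le a_x\le r/2$ such that\\
(i) the vertices of $N_{H'}(x)$ are at distance $a_x$ from $m_x$, in pairwise different directions; and\\
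(ii) $d(x,m_x)\le a_x$.
\end{proposition}

\begin{proof}
Take distinct $u,y\in N_{H'}(x)$. As $r\ge 2$, we have $y\in B_u$, so $d(u,y)=2a$ with $a\le r/2$. Let $m$ be the midpoint of $[u,y]$. We claim that $d(z,m)\le a$ for all $z\in N_{H'}[x]$.

Every vertex within distance $r-a$ of $m$ lies in $B_u\cap B_y=I_x\subseteq B_z$. In particular $d(z,m)\le r+\half$. Suppose that $d(z,m)>a$. Since $z$ and $u$ are vertices, $d(z,m)$ and $a=d(u,m)$ differ by an integer, so $d(z,m)\ge a+1$. Prolong $[z,m]$ to a reduced walk of length $r+1$. Its last vertex is within distance $r-a$ of $m$ and therefore lies in $B_z$. This contradicts (W3) and proves the claim.

By the claim, any two vertices of $N_{H'}(x)$ are at distance at most $2a=d(u,y)$. The pair $u,y$ was arbitrary, so any two are at distance exactly $2a$. Since all of them are within distance $a$ of $m$, statement (i) follows with $m_x=m$ and $a_x=a$. Statement (ii) is the claim for $z=x$. Finally $a\ne\half$, since otherwise (ii) would give $x\in\{u,y\}$.
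\end{proof}

We call $m_x$ the \emph{center} of $x$. By (i), it is the midpoint of $[u,y]$ for any two distinct $u,y\in N_{H'}(x)$.

\begin{definition}
Let $x$ be near and $y\in N_{H'}(x)$. Let $\mu_{xy}$ be the midpoint of $[x,y]$ and let $h_{xy}=d(x,y)/2$. The \emph{offset} of the ordered edge $(x,y)$ is $\alpha(x,y)=a_x-h_{xy}$.
\end{definition}

Offsets are multiples of $\half$, and since $h_{xy}\ge\half$ we have
\begin{equation}\label{eq:bound}
\alpha(x,y)\le (r-1)/2 .
\end{equation}

\begin{proposition}\label{prop:offset}
Let $x$ be near.\\
(i) For every $y\in N_{H'}(x)$, the point $\mu_{xy}$ lies on $[y,m_x]$. Hence $\alpha(x,y)=d(\mu_{xy},m_x)\ge 0$.\\
(ii) Suppose that $\alpha(x,y)=0$ for some $y$. Then there is a vertex $x^*\in N_{H'}(x)$ with $\alpha(x,x^*)\ge 1$ and $\dir_{m_x}(x^*)=\dir_{m_x}(x)$, and $\alpha(x,z)=0$ for all other $z\in N_{H'}(x)$.
\end{proposition}

\begin{proof}
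Write $m=m_x$ and $a=a_x$. For $y\in N_{H'}(x)$, let $[m,q_y]$ be the longest common initial part of $[m,x]$ and $[m,y]$, and let $j_y$ be its length.

(i) The walk $[x,q_y][q_y,y]$ is reduced and has length $d(x,m)+a-2j_y\le r$, so it is $[x,y]$. As $d(x,m)\le a$, its second part is at least as long as its first, and therefore contains $\mu_{xy}$. This proves (i), and also gives
\[
\alpha(x,y)=j_y+\half\big(a-d(x,m)\big).
\]

(ii) By this formula $d(x,m)=a$, and $\alpha(x,z)=j_z$ for all $z\in N_{H'}(x)$. Prolong $[m,x]$ by the integer length $r-2a+2$ to a reduced walk $W$, ending at a vertex $w$. Since $a\ge 1$ we have $w\in B_x$. By Proposition~\ref{prop:balls}(iii), $w\in B_z$ for some $z\in N_{H'}(x)$.

The vertices $x$ and $z$ are distinct and equally far from $m$, so $q_z$ is neither of them. Hence $[z,q_z]$ followed by the part of $W$ after $q_z$ is a reduced walk from $z$ to $w$. Its length is
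\[
(a-j_z)+(r-a+2-j_z)=r+2-2j_z .
\]
By (W3), $j_z\notin\{0,\half\}$, so $j_z\ge 1$. Put $x^*=z$. By Proposition~\ref{prop:center}(i), the other vertices of $N_{H'}(x)$ lie in other directions from $m$, and so have offset $0$.
\end{proof}

\subsection{The offsets of one edge}\label{sub:edge}

The next lemma is the heart of the proof. It says that a vertex lying far out in the direction of $y$ is also far from $x$ in $H'$, and that the width of this outer layer is twice the offset.

\begin{lemma}\label{lem:layer}
Let $x$ be near, $y\in N_{H'}(x)$ and $\mu=\mu_{xy}$. Let $W$ be a reduced walk of length $L\le r$ that starts with $[x,\mu]$, leaves $\mu$ in the direction $\dir_\mu(y)$, and ends at a vertex $w\in I_x$. Then $L\le r-2\alpha(x,y)$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(x,y)$ and $h=h_{xy}$, and suppose that $L>r-2\alpha$. Choose $u\in N_{H'}(x)\setminus\{y\}$. The walk $[u,y]$ passes through $m_x$ and then through $\mu$. Hence
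\[
d(\mu,u)=a_x+\alpha=h+2\alpha\qquad\text{and}\qquad \dir_\mu(u)\ne\dir_\mu(y).
\]
Since $w\in I_x\subseteq B_u$, the walk $Q=[w,u]$ has length at most $r$.

Let $W_0$ be the part of $W$ from $\mu$ to $w$. The walk $Q$ cannot begin by retracing all of $W_0$, for then its length would be $(L-h)+(h+2\alpha)>r$. So, after canceling the part of $W_0$ that $Q$ retraces, we obtain a reduced walk $R$ from $\mu$ to $u$ consisting of a nonempty initial part of $W_0$ followed by a final part of $Q$. It starts in the direction $\dir_\mu(y)$ and hence differs from $[\mu,u]$. By (W1) its length is at least $2r+3-h-2\alpha$.

The walk $[x,\mu]R$ is reduced, and its length is at least $2r+3-2\alpha>r+1$. Let $v$ be the vertex that it reaches after length $r+1$. By (W3), $v\notin B_x$. The part of this walk that comes from $W$ has length at most $r$, so $v$ lies on $Q$, and $v\in B_u$. Finally, $R$ and $[\mu,y]$ have the same first step, so
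\[
d(y,v)\le (h-\half)+(r+1-h-\half)=r .
\]
Thus $v\in B_u\cap B_y=I_x\subseteq B_x$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $xy$ be an edge of $H'$ whose ends are both near, and let $\mu=\mu_{xy}$.\\
(i) If $\alpha(y,x)>0$ and $\dir_\mu(m_y)\ne\dir_\mu(y)$, then $\alpha(x,y)<\alpha(y,x)$.\\
(ii) If $\alpha(x,y)>0$ and $\alpha(y,x)>0$, then $\dir_\mu(m_x)\ne\dir_\mu(m_y)$.
\end{lemma}

\begin{proof}
(i) Write $\beta=\alpha(y,x)$ and $h=h_{xy}$. The integer $L=r+1-2\beta$ satisfies $L\le r$ and $L-2h=r+1-2a_y\ge 1$. Prolong $[x,y]$ to a reduced walk $W$ of length $L$, ending at a vertex $w$. Then $w\in B_x\cap B_y$.

Choose $v\in N_{H'}(y)\setminus\{x\}$. The walk $[v,\mu]$ passes through $m_y$ and has length $h+2\beta$. Since $\dir_\mu(m_y)\ne\dir_\mu(y)$, following $[v,\mu]$ by the part of $W$ after $\mu$ gives a reduced walk from $v$ to $w$. Its length is $(h+2\beta)+(L-h)=r+1$. By (W3), $w\notin B_v$, and hence $w\notin I_y$. Proposition~\ref{prop:balls}(ii) now gives $w\in I_x$. By Lemma~\ref{lem:layer}, $r+1-2\beta\le r-2\alpha(x,y)$, which proves (i).

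(ii) By Proposition~\ref{prop:offset}(i), $\dir_\mu(m_x)\ne\dir_\mu(y)$ and $\dir_\mu(m_y)\ne\dir_\mu(x)$. If $m_x$ and $m_y$ were in the same direction from $\mu$, this direction would be neither that of $x$ nor that of $y$. Then (i) would give both $\alpha(x,y)<\alpha(y,x)$ and $\alpha(y,x)<\alpha(x,y)$.
\end{proof}

\subsection{An edge of largest offset}\label{sub:path}

We now follow a path of $H'$ that starts at an edge of locally largest offset. Measured in $H$, the path moves steadily away from its first vertex. Its steps are too short to jump over the layer of Lemma~\ref{lem:layer}, and it may not enter that layer.

\begin{lemma}\label{lem:climb}
Let $x_0x_1$ be an edge of $H'$ with $d'(o,x_0)\le r^2-r$ and $\alpha:=\alpha(x_0,x_1)>0$. Suppose that $\alpha(x,y)\le\alpha$ for all ordered edges $(x,y)$ of $H'$ with $x\in I_{x_0}$. Then $\alpha=\half$ and $x_0x_1\in E_H$.
\end{lemma}

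\begin{proof}
All vertices of $I_{x_0}$ are near. For $i=1,\dots,r-2$ in turn, choose $x_{i+1}\in N_{H'}(x_i)\setminus\{x_{i-1}\}$ as follows. If $\alpha(x_i,x_{i-1})=0$, take $x_{i+1}=x_i^*$; otherwise take any. Then $x_0,\dots,x_{r-1}\in I_{x_0}$. For $0\le i\le r-2$ write $\mu_i=\mu_{x_ix_{i+1}}$ and $h_i=h_{x_ix_{i+1}}$. For $1\le i\le r-2$ write
\[
m_i=m_{x_i},\qquad \alpha_i=\alpha(x_i,x_{i-1}),\qquad \beta_i=\alpha(x_i,x_{i+1}).
\]
By Proposition~\ref{prop:offset}(ii), if $\alpha_i=0$ then $\beta_i\ge 1$, and if $\beta_i=0$ then $x_{i-1}=x_i^*$ and $\alpha_i\ge 1$. In the remaining case both are at least $\half$. So always
\begin{equation}\label{eq:advance}
\alpha_i+\beta_i\ge 1 .
\end{equation}
The walk $[x_{i-1},x_{i+1}]$ passes through $\mu_{i-1}$, $m_i$, $\mu_i$ in this order. Let $S_i=[\mu_{i-1},\mu_i]$ be its middle part, which has length $\alpha_i+\beta_i$. For $1\le k\le r-1$ consider the walk
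\[
W_k=[x_0,\mu_0]\,S_1S_2\cdots S_{k-1}\,[\mu_{k-1},x_k].
\]

We first show that $W_k$ is reduced and leaves $\mu_0$ in the direction $\dir_{\mu_0}(x_1)$. This is clear for $W_1=[x_0,x_1]$, so let $k\ge 2$. Let $f_i=\dir_{\mu_{i-1}}(\mu_i)$ and $b_i=\dir_{\mu_i}(\mu_{i-1})$ be the directions of $S_i$ at its two ends. Since $S_i$ is part of $[x_{i-1},x_{i+1}]$,
\begin{equation}\label{eq:dirs}
f_i\ne\dir_{\mu_{i-1}}(x_{i-1})\qquad\text{and}\qquad b_i\ne\dir_{\mu_i}(x_{i+1}).
\end{equation}
Moreover,
\[
f_i=\begin{cases}\dir_{\mu_{i-1}}(m_i)&\text{if }\alpha_i>0,\\ \dir_{\mu_{i-1}}(x_i)&\text{if }\alpha_i=0,\end{cases}
\qquad
b_i=\begin{cases}\dir_{\mu_i}(m_i)&\text{if }\beta_i>0,\\ \dir_{\mu_i}(x_i)&\text{if }\beta_i=0.\end{cases}
\]
Indeed, if $\alpha_i=0$ then $\mu_{i-1}=m_i$, and $x_{i+1}=x_i^*$ lies in the same direction from $m_i$ as $x_i$. The case $\beta_i=0$ is symmetric. There are three kinds of junctions in $W_k$.
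\begin{itemize}
\item At $\mu_0$ we have $f_1=\dir_{\mu_0}(x_1)$. This was just shown if $\alpha_1=0$. If $\alpha_1>0$ and $f_1\ne\dir_{\mu_0}(x_1)$, then Lemma~\ref{lem:compare}(i) gives $\alpha<\alpha_1$, contrary to the hypothesis.
\item At $\mu_i$ with $1\le i\le k-2$ we need $b_i\ne f_{i+1}$. If $\beta_i=0$, then $b_i=\dir_{\mu_i}(x_i)\ne f_{i+1}$ by \eqref{eq:dirs}. If $\alpha_{i+1}=0$, then $f_{i+1}=\dir_{\mu_i}(x_{i+1})\ne b_i$ by \eqref{eq:dirs}. Otherwise apply Lemma~\ref{lem:compare}(ii) to the edge $x_ix_{i+1}$.
\item At $\mu_{k-1}$ we have $b_{k-1}\ne\dir_{\mu_{k-1}}(x_k)$ by \eqref{eq:dirs}.
\end{itemize}
Hence $W_k$ has the stated properties.

The length of $W_k$ is
\[
L_k=h_0+\sum_{i=1}^{k-1}(\alpha_i+\beta_i)+h_{k-1}.
\]
Since $\alpha_k+h_{k-1}=a_{x_k}=\beta_k+h_k$, we get
\[
L_{k+1}-L_k=\alpha_k+\beta_k+h_k-h_{k-1}=2\alpha_k\le 2\alpha\qquad(1\le k\le r-2).
\]
As $x_k\in I_{x_0}$, Lemma~\ref{lem:layer} shows that $L_k\le r$ implies $L_k\le r-2\alpha$. If also $k\le r-2$, this in turn implies $L_{k+1}\le r$. Starting from $L_1=d(x_0,x_1)\le r$, we conclude that $L_{r-1}\le r-2\alpha$. On the other hand, \eqref{eq:advance} gives $L_{r-1}\ge h_0+(r-2)+\half$. Therefore
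\[
h_0+2\alpha\le\tfrac32 .
\]
Both $h_0$ and $\alpha$ are at least $\half$, so both equal $\half$. In particular $d(x_0,x_1)=1$.
\end{proof}

We can now prove the local form of the conjecture.

\begin{theorem}\label{thm:local}
Let $H$ and $H'$ be leafless graphs of girth at least $2r+3$ with a common vertex $o$. Suppose that every vertex $v$ within distance $r^2$ of $o$ in one of the two graphs, say in $H'$, belongs to both and satisfies $B_H(v)=B_{H'}(v)$. Then $N_H(o)=N_{H'}(o)$.
\end{theorem}

\begin{proof}
By induction on $k\le r$, the set of vertices within distance $kr$ of $o$ is the same in both graphs. So the hypothesis is symmetric in $H$ and $H'$, and it suffices to show $N_{H'}(o)\subseteq N_H(o)$.

Call an ordered edge $(x,y)$ of $H'$, with $x$ near, \emph{bad} if $\alpha(x,y)\ge 1$, or if $\alpha(x,y)=\half$ and $xy\notin E_H$. Suppose that $oy\in E_{H'}\setminus E_H$. If $\alpha(o,y)>0$, then $(o,y)$ is bad. Otherwise $(o,o^*)$ is bad.

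By Lemma~\ref{lem:climb}, for every bad $(x_0,x_1)$ with $d'(o,x_0)\le r^2-r$ there is an ordered edge $(x,y)$ with $d'(x_0,x)\le r-1$ and strictly larger offset. This offset is at least $1$, so $(x,y)$ is bad again. Starting at $o$, we may take this step $r-1$ times, since we stay within distance $(r-1)^2\le r^2-r$ of $o$. Each step increases the offset by at least $\half$. We end with an offset of at least $r/2$, contrary to \eqref{eq:bound}.
\end{proof}

Applying Theorem~\ref{thm:local} at every vertex proves Conjecture~\ref{conj:lev}.

\begin{theorem}\label{thm:main}
For every $r\ge 2$, a graph has at most one leafless $r$-th root of girth at least $2r+3$.
\end{theorem}

The proof does not use finiteness. It applies also to infinite graphs, including those with vertices of infinite degree.

\subsection{Further Considerations}

Taking the $r$-th power of such a graph creates no new symmetries.

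\begin{corollary}
Let $H_1$ and $H_2$ be leafless graphs of girth at least $2r+3$. Every isomorphism from $H_1^r$ to $H_2^r$ is an isomorphism from $H_1$ to $H_2$. In particular, $\operatorname{Aut}(H_1^r)=\operatorname{Aut}(H_1)$.
\end{corollary}

\begin{proof}
The image of $H_1$ under the isomorphism is a leafless $r$-th root of $H_2^r$ of girth at least $2r+3$, so it equals $H_2$. Conversely, automorphisms of $H_1$ preserve distances.
\end{proof}

We turn to roots with end-vertices. Let $H$ be connected and not a tree. Its \emph{core} is the leafless graph that remains when end-vertices are deleted repeatedly. The \emph{link} of a vertex is the closest vertex of the core, and its \emph{depth} is the distance to its link. Adamaszek and Adamaszek \cite[Section~4]{AA1} proved the following for a graph $G=H^r$ with $H$ of girth at least $2r+3$.
\begin{itemize}
\item[(a)] No $r$-th root of $G$ is a tree, and all $r$-th roots of girth at least $2r+3$ have cores with the same vertex set.
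\item[(b)] For such a root, $G$ and the core determine the link of every vertex, and the set of vertices of depth $i$ for each $i\le r$.
\end{itemize}
The edges of the core were left undetermined. Theorem~\ref{thm:main} supplies them.

\begin{corollary}
Let $H$ and $H'$ be connected graphs of girth at least $2r+3$ with $H^r=(H')^r$, and suppose that $H$ is not a tree. Then $H$ and $H'$ have the same core, and every vertex has the same link and the same depth in both.
\end{corollary}

\begin{proof}
Let $G=H^r$. By (a), both cores exist and have the same vertex set $D_0$. Deleting an end-vertex does not change the other distances, so both cores are $r$-th roots of $G[D_0]$. By Theorem~\ref{thm:main} they are equal. By (b), the links agree, and so do the sets $D_i$ of vertices of depth at most $i$ for $i\le r$. Since $D_{i+r}=N_G[D_i]$ in either root, the sets $D_i$ agree for all $i$.
\end{proof}

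\section{Local computation of roots with girth at least $2r+3$}\label{sec:local}

In Linial's model \cite{Lin}, now called LOCAL, the vertices of a graph $G$ are processors with distinct names. They exchange messages along the edges of $G$ in synchronous rounds. Only the number of rounds is counted; message size and internal computation are unrestricted. The output of a vertex $x$ after $t$ rounds is a function of the number of vertices and of the sets $N_G[v]$ with $d_G(x,v)\le t$. Conversely, $x$ can learn all these sets in $t+1$ rounds. We consider deterministic algorithms for the following problem.

\medskip\noindent
\textsc{local $r$-th root with girth promise $g$}\\[1ex]
\begin{tabular}{l p{0.8\textwidth}}
{\em Instance:}& A connected network $G$ with vertex names $1,\dots,n$, promised to be the $r$-th power of a leafless graph of girth at least $g$.\\
{\em Task:}& Every vertex outputs a set of names, and these sets must be the neighborhoods of one $r$-th root of $G$.
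\end{tabular}
\medskip

The difficulty is that distant vertices have to agree on the same root without communicating. Theorem~\ref{thm:local} guarantees this agreement.

\begin{theorem}\label{thm:upper}
For $g\ge 2r+3$, \textsc{local $r$-th root with girth promise $g$} can be solved in $r+1$ rounds. The root produced is the promised one.
\end{theorem}

\begin{proof}
Let $H$ be the promised root. In $r+1$ rounds a vertex $x$ learns $N_G[v]=B_H(v)$ for all $v$ with $d_G(x,v)\le r$, that is, with $d_H(x,v)\le r^2$. It then runs through all leafless graphs $H'$ of girth at least $2r+3$ on the vertex sets $\{1,\dots,k\}$, $k=1,2,\dots$. It stops at the first one that contains all these $v$ and satisfies $B_{H'}(v)=N_G[v]$ for each of them, and outputs $N_{H'}(x)$. The search stops because $H$ is a candidate. By Theorem~\ref{thm:local}, the output is $N_H(x)$.
\end{proof}

\section{Powers of graphs with girth $2r+2$}\label{sec:lower}

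In this section we show that lowering the girth by one makes the problem global, even if the algorithm may return a root of arbitrary girth. We use an indistinguishability argument of the kind that is standard in this model \cite{Lin}. The graph is a ladder with long cells. A path attached to it fixes the distance layers in every root, in the manner of the tail gadgets of \cite{MotSud,AA1}.

Let $N\ge 2$. The graph $H_N$ consists of:\\
\textbf{(I)} a cycle $C$ of length $2r+2$, and a path $p_0p_1\cdots p_{2r}$ that meets $C$ only in $p_0$;\\
\textbf{(II)} for $s=0,1$, a path $(0,s)(1,s)\cdots(Nr,s)$ and an edge from $p_{2r}$ to $(0,s)$;\\
\textbf{(III)} an edge from $(jr,0)$ to $(jr,1)$ for each $j=1,\dots,N$.

The graph $H_N$ is connected and leafless, has girth $2r+2$, and has $2Nr+4r+4$ vertices. Let $G_N=H_N^r$, and let $Y_i=\{(i,0),(i,1)\}$. For an $r$-th root $F$ of $G_N$ and $0\le i<Nr$, let $M_i(F)$ be the $2\times 2$ zero-one matrix whose entry $(s,s')$ is $1$ exactly when $(i,s)$ and $(i+1,s')$ are adjacent in $F$.

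\begin{lemma}\label{lem:ladder}
For every $r$-th root $F$ of $G_N$, the matrices $M_{jr}(F)$ with $0\le j\le N-1$ are all equal, and their two rows are different.
\end{lemma}

\begin{proof}
Let $X_i$ and $X'_i$ be the sets of vertices within distance $i$ of the set $V_C$ in $H_N$ and in $F$, respectively. We first show that $X'_i=X_i$ for all $i$. We have $X'_0=X_0$, and
\begin{equation}\label{eq:layers}
X_{i+r}=N_{G_N}[X_i],\qquad X'_{i+r}=N_{G_N}[X'_i].
\end{equation}
Hence $X'_r=X_r$ and $X'_{2r}=X_{2r}=X_0\cup\{p_1,\dots,p_{2r}\}$. Since $F$ is connected, the sets $X'_0,\dots,X'_{2r}$ increase strictly, and so $|X'_i\setminus X_0|=i$ for $i\le 2r$. Let $1\le i\le r$, and let $j\le r$ be the largest index with $p_j\in X'_i$. Then $X'_{i+r}=N_{G_N}[X'_i]=X_{j+r}$. Comparing sizes gives $j=i$, and hence $X'_i=X_i$. By \eqref{eq:layers} this extends to all $i$.

Thus $Y_0,Y_1,\dots$ are consecutive distance layers in $F$. A path of length at most $r$ in $F$ from $Y_i$ to $Y_{i+r}$ must use exactly one vertex of each of $Y_i,\dots,Y_{i+r}$. In $G_N$, the vertices $(i,s)$ and $(i+r,s')$ are adjacent exactly when $s=s'$. So, writing $M_i=M_i(F)$, the Boolean product $M_iM_{i+1}\cdots M_{i+r-1}$ is the identity matrix for $0\le i\le (N-1)r$. In particular, the rows of $M_i$ are different for these $i$. If $i<(N-1)r$ and $P=M_{i+1}\cdots M_{i+r-1}$, then both $M_iP$ and $PM_{i+r}$ are the identity. Therefore $M_i=M_iPM_{i+r}=M_{i+r}$.
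\end{proof}

\begin{theorem}\label{thm:lower}
Let $g\le 2r+2$ and $t\ge 0$. No deterministic algorithm solves \textsc{local $r$-th root with girth promise $g$} in $t$ rounds on all instances with $n=6rt+18r+4$ vertices.
\end{theorem}

\begin{proof}
Put $k=t+2$ and $N=3k+1$, so that $G=G_N$ has $n$ vertices. Name them by $1,\dots,n$ in any fixed way. For $1\le j\le N-1$,
\begin{equation}\label{eq:rung}
N_G[(jr,s)]=\{(jr-r,s),\,(jr+r,s)\}\cup\bigcup_{|i-jr|<r}Y_i .
\end{equation}
Let $\pi$ exchange $(jr,0)$ and $(jr,1)$ for $1\le j\le 2k$, and fix all other vertices. The graph $\pi(G)=\pi(H_N)^r$ is another instance on the same named vertices. By \eqref{eq:rung}, $G$ and $\pi(G)$ differ only in the edges between $Y_0$ and $Y_r$ and between $Y_{2kr}$ and $Y_{(2k+1)r}$. In $G$, these four sets are at distance at least $k-1>t$ from $Y_{kr}\cup Y_{3kr}$. Hence a $t$-round algorithm gives the vertices of $Y_{kr}\cup Y_{3kr}$ the same outputs on both instances.

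Suppose that the algorithm is correct, and let $F_1$ and $F_2$ be the roots it produces on $G$ and $\pi(G)$. Then $F_1$ and $\pi(F_2)$ are both roots of $G$. The map $\pi$ exchanges the two vertices of $Y_{kr}$, and fixes those of $Y_{kr+1}$, $Y_{3kr}$ and $Y_{3kr+1}$. So $M_{3kr}(\pi(F_2))=M_{3kr}(F_1)$, whereas $M_{kr}(\pi(F_2))$ is $M_{kr}(F_1)$ with its rows exchanged. This contradicts Lemma~\ref{lem:ladder}.
\end{proof}

Any problem on a connected network can be solved in $O(n)$ rounds by collecting the whole network. Together with Theorems~\ref{thm:upper} and~\ref{thm:lower}, this gives the dichotomy.

\begin{theorem}
For every fixed $r\ge 2$, the deterministic round complexity of \textsc{local $r$-th root with girth promise $g$} is $O(1)$ if $g\ge 2r+3$, and linear in $n$ otherwise.
\end{theorem}

\section{Conclusion and open problems}

We have proved that a leafless graph of girth at least $2r+3$ is determined by its $r$-th power among all such graphs, as Levenshtein conjectured, and that it is determined locally. At girth $2r+2$ uniqueness fails, and so does the local computation of any root.

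Our results do not decide the sequential complexity of recognizing $r$-th powers below this threshold. For $r\ge 3$, we do not know whether the polynomial algorithm of \cite{AA1} extends to girth $2r+2$. Farzad and Karimi \cite{FarKar} conjectured that the problem is NP-complete at girth $2r+1$.

Adamaszek and Adamaszek \cite{AA2} also asked for the least girth at which leafless $r$-th roots are unique up to isomorphism, and showed that it is $6$ for $r=2$. By Theorem~\ref{thm:main} it is at most $2r+3$ for every $r$. Our proof does not reach girth $2r+2$, where Proposition~\ref{prop:balls}(i) fails. However, in all the examples we know at that girth, the different roots are isomorphic. This suggests the following.

\begin{conjecture}
If $H$ and $H'$ are leafless graphs of girth at least $2r+2$ and $H^r=(H')^r$, then $H$ and $H'$ are isomorphic.
\end{conjecture}

\end{document}
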